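\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\I}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\DL}{\mathcal{D}}
\newcommand{\Fkt}{C^\infty(M)}
\newcommand{\Sec}{\Gamma^\infty}
\newcommand{\HdR}{\mathrm{H}_{\mathrm{dR}}}
\newcommand{\cc}[1]{\overline{#1}}
\newcommand{\acts}{\mathbin{\triangleright}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\End}{End}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textit{\roman{enumi}.)}}

\title{A Short Proof of the Classification of Invariant Star Products
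  up to Equivariant Morita Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We give a short proof of the classification, due to Jansen,
  Neumaier, Schaumann and Waldmann, of invariant star products on a
  symplectic manifold up to equivariant Morita equivalence, both
  ring-theoretic and strong. After extension of scalars to Fedosov's
  Weyl algebra, every equivalence bimodule becomes the Weyl bundle
  twisted by a line bundle. The cohomological conditions can then be
  read off from three commutators. The non-equivariant classification
  is not used but follows as a special case.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:Intro}

The purpose of this paper is to derive the classification of invariant
star products up to equivariant Morita equivalence directly from
Fedosov's construction.

Let a finite-dimensional real Lie algebra $\g$ act by symplectic
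vector fields on a connected symplectic manifold $(M,\omega)$. If the
action preserves a connection, each $\g$-invariant star product
$\star$ has a characteristic class $c^\g(\star)$, a formal series in
the cohomology $\HdR^2(M,\mathbb{C})^\g$ of invariant forms
\cite{BBG}. We prove the following result, which is
\cite[Thm.~1.1]{JNSW}.

\begin{theorem}
  \label{thm:main}
  Assume that $M$ has a $\g$-invariant connection, and consider the
  canonical maps
  \begin{equation}
    \label{eq:maps}
    \mathrm{H}^2_\g(M,\mathbb{C}) \longrightarrow
    \HdR^2(M,\mathbb{C})^\g \longrightarrow \HdR^2(M,\mathbb{C}).
  \end{equation}
  For $\g$-invariant (Hermitian) star products $\star$ and $\star'$
  the following are equivalent:
  \begin{enumerate}
  \item They are $\g$-equivariantly (strongly) Morita equivalent.
  \item For some $\g$-equivariant symplectomorphism $\Psi$, the class
    $\Psi^*c^\g(\star')-c^\g(\star)$ lies in the image of the first
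    map, and its image under the second map is $2\pi\I$-integral.
  \end{enumerate}
\end{theorem}

Both maps are applied coefficientwise to power series in the
deformation parameter $\lambda$. An integral class is independent of
$\lambda$, but the difference of the invariant classes need not be,
see Example~\ref{ex:Heisenberg}.

The argument in \cite{JNSW} has four ingredients. The first is the
non-equivariant classification of Bursztyn and Waldmann \cite{BW},
which rests on deformed transition functions and the \v{C}ech
description of Deligne's relative class. The second is an analysis of
the semiclassical limit of bimodules, building on \cite{Bursztyn}. The
other two are a lifting result for line bundles and an invariant
version of Waldmann's Fedosov bimodule \cite{Waldmann}. It is pointed
out in \cite[Sect.~7]{Waldmann} that this last construction only gives
the sufficiency of the integrality condition, since it does not show
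that all bimodules arise in this way.

We obtain necessity within Fedosov's framework as well. Given any
equivalence bimodule, we extend scalars from the star product algebra
to the algebra $\W$ of all sections of the Weyl bundle. The result is
$\W$ twisted by a line bundle, and its only endomorphisms are scalar
functions. Hence the flat connection and the $\g$-action which it
inherits differ from standard ones only by a one-form and by
functions. These are the data required by the theorem. Taking flat
sections gives the converse, so one computation,
Lemma~\ref{lem:admissible}, serves for both directions. We need
neither the classification in \cite{BW}, which is recovered for
$\g=0$, nor \v{C}ech cocycles, nor the semiclassical limit. We also
never need to know that the module structures are bidifferential. From
deformation quantization we quote only the results that define $c^\g$.

Several of our tools are known. The construction in
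Section~\ref{subsec:flat} is that of \cite{Waldmann}, with a formal
connection in place of an ordinary one. The lifts to the line bundle
are given by Kostant's formula \cite{Kostant}.
Lemma~\ref{lem:conjugacy} adapts the usual proof that
self-equivalences of a symplectic star product are locally inner, see
\cite{GR} and compare \cite[Sect.~5.5]{FedosovBook}. The step which
appears to be new is Proposition~\ref{prop:necessary}.

Section~\ref{sec:Prelim} fixes the definitions and states the results
we quote. In Section~\ref{sec:Twisted} we introduce the twisted Weyl
bundle and construct bimodules from it. Section~\ref{sec:EME} treats
arbitrary bimodules and completes the proof of Theorem~\ref{thm:main}.

\section{Preliminaries on Morita theory and Fedosov star products}
\label{sec:Prelim}

Functions and forms are complex-valued. Star products are differential
and unital, with $[f,g]_\star\equiv\I\lambda\{f,g\}$ modulo
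$\lambda^2$. Their bimodules and homomorphisms are taken over
$\mathbb{C}[[\lambda]]$. We choose the sign of the vector fields
$X_\xi$ of the action such that $[X_\xi,X_\eta]=X_{[\xi,\eta]}$, and
write $\Lie_\xi$ and $\iota_\xi$ for the Lie derivative along $X_\xi$
and its insertion. A star product is \emph{invariant} if all
$\Lie_\xi$ are derivations of it, and \emph{Hermitian} if
$\cc{f\star g}=\cc{g}\star\cc{f}$.

\subsection{Equivariant equivalence bimodules}
\label{subsec:Morita}

Let $\A$ and $\B$ be the algebras of two invariant star products. They
are \emph{$\g$-equivariantly Morita equivalent} if there is an
invertible $(\B,\A)$-bimodule $\E$ with a
$\mathbb{C}[[\lambda]]$-linear representation $\acts$ of $\g$ such
that
\[
  \xi\acts(a'xa)=(\Lie_\xi a')xa+a'(\xi\acts x)a+a'x(\Lie_\xi a)
  \qquad (a'\in\B,\ x\in\E,\ a\in\A).
\]
In the Hermitian case the equivalence is \emph{strong} if $\E$ also
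has full, non-degenerate, completely positive inner products
$\langle\cdot,\cdot\rangle_\A$ and ${}_\B\langle\cdot,\cdot\rangle$
with the following properties. Each algebra acts by a
$^*$-representation for the inner product with values in the other,
one has ${}_\B\langle x,y\rangle z=x\langle y,z\rangle_\A$, and both
inner products satisfy
$\Lie_\xi\langle x,y\rangle=\langle\xi\acts x,y\rangle+\langle
x,\xi\acts y\rangle$. Complete positivity holds in particular if all
matrices $(\langle x_i,x_j\rangle)$ are sums of Hermitian squares.
These are the notions of \cite{JW,JNSW}, written out for a Lie
algebra.

We use three textbook facts, see \cite{Bass} for the first two and
\cite{Nestruev} for the third.
\begin{enumerate}
\item (Morita) An invertible bimodule $\E$ is finitely generated and
  projective over $\A$, with $\B\cong\End_\A(\E)$. If a Morita context
  $\E^-\otimes_\B\E\to\A$, $\E\otimes_\A\E^-\to\B$ has surjective
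  pairings, then $\E$ is invertible.
\item (Nakayama) Let $I$ be a two-sided ideal of a ring such that
  $1+I$ consists of units. Finitely generated projective modules which
  are isomorphic modulo $I$ are isomorphic.
\item Finitely generated projective $\Fkt$-modules are modules of
  sections of vector bundles, and $\mathbb{C}$-algebra automorphisms
  of $\Fkt$ are pull-backs by diffeomorphisms.
\end{enumerate}

\subsection{Equivariant cohomology and line bundles}
\label{subsec:Cohomology}

Let $\beta\in\Omega^2(M)[[\lambda]]$ be closed and invariant. We say
that a linear map $J\colon\g\to\Fkt[[\lambda]]$ \emph{extends} $\beta$
if
\begin{equation}
  \label{eq:extends}
  \dd J(\xi)+\iota_\xi\beta=0
  \quad\text{and}\quad
  \Lie_\xi J(\eta)=J([\xi,\eta])
\end{equation}
for all $\xi,\eta\in\g$. This means that $\beta+J$ is a cocycle of the
Cartan complex defining $\mathrm{H}^2_\g$, and the first map in
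\eqref{eq:maps} sends its class to $[\beta]$. If $\alpha$ is an
invariant one-form, then $\xi\mapsto J(\xi)+\iota_\xi\alpha$ extends
$\beta+\dd\alpha$. So $[\beta]$ lies in the image of the first map if
and only if some $J$ extends $\beta$ itself.

The curvature of a connection on a complex line bundle has a
$2\pi\I$-integral class, and every such class comes from a metric
connection on a Hermitian line bundle \cite{Kostant}. A \emph{formal
  connection} on a line bundle $L$ is a sum
$\nabla^L=\nabla^0+\theta$ of a connection and a series
$\theta\in\Omega^1(M)[[\lambda]]$. Its curvature is
$R^L=R^0+\dd\theta$, where $R^0$ is the curvature of $\nabla^0$.

\subsection{Fedosov star products}
\label{subsec:Fedosov}

We recall the construction of \cite{Fedosov,FedosovBook} with the
conventions of \cite[Sects.~2--4]{Waldmann}. An invariant connection
yields an invariant torsion-free symplectic connection $\nabla$, which
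we fix. Let $\W=\prod_{k\ge0}\Sec(\mathrm{S}^kT^*M)[[\lambda]]$.
Locally its elements are power series in $\lambda$ and in fibre
coordinates $y^i$, with smooth coefficients. The fibrewise Weyl-Moyal
product is written as juxtaposition. It satisfies
$[v,w]\equiv\I\lambda\{v,w\}$ modulo $\lambda^2$, with the fibrewise
Poisson bracket. The $\Lie_\xi$ are derivations of $\W$, and complex
conjugation reverses products.

The $y$-independent elements $\Fkt[[\lambda]]\subseteq\W$ are central,
and we call them \emph{scalars}. The algebra $\W$ is complete for the
filtration given by $\deg y^i=1$ and $\deg\lambda=2$. Thus the ideal
$I$ of elements of positive degree has $\W/I=\Fkt$, and $1+I$ consists
of units. On $\W$-valued forms one has the operator
$\delta=\dd x^i\wedge\partial/\partial y^i$, the projection $\sigma$
onto scalar zero-forms, and a homotopy $\delta^{-1}$ which raises the
degree by one and satisfies
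$\delta\delta^{-1}+\delta^{-1}\delta+\sigma=\id$.

Let $R$ be the curvature of $\nabla$, viewed as a $\W$-valued
two-form, and let $\Omega\in\lambda\Omega^2(M)[[\lambda]]$ be closed.
Fedosov's theorem gives a unique $\W$-valued one-form $r$ of degree at
least three with
\begin{equation}
  \label{eq:r}
  \delta r=R+\Omega+\nabla r+\tfrac{\I}{\lambda}rr
  \quad\text{and}\quad \delta^{-1}r=0.
\end{equation}
The derivation $D=-\delta+\nabla+\frac{\I}{\lambda}\ad(r)$ has square
zero, and $\sigma$ maps the algebra $\{a\in\W\mid Da=0\}$ bijectively
onto $\Fkt[[\lambda]]$. The inverse $\tau$ is determined by
\begin{equation}
  \label{eq:tau}
  \tau f=f+\delta^{-1}\bigl(\nabla+\tfrac{\I}{\lambda}\ad(r)\bigr)\tau f,
\end{equation}
and $f\star_\Omega g=\sigma(\tau f\,\tau g)$ is a star product. We
identify its algebra with $\ker D\subseteq\W$.

Equations \eqref{eq:r} and \eqref{eq:tau} are solved by recursion on
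the degree, which has the following consequences. If $\Omega$ is
invariant, so are $r$ and $\tau$, and
$[\Lie_\xi,D_Y]=D_{[X_\xi,Y]}$ for all vector fields $Y$. Replacing
$\Omega$ by $\cc{\Omega}$ replaces $r$ by $\cc{r}$, so
$\cc{f\star_\Omega g}=\cc{g}\star_{\cc{\Omega}}\cc{f}$. Finally, $r$
and $\tau$ do not depend on $\Omega$ modulo $\lambda$. The reduction
of $\tau$ is an injective homomorphism of Poisson algebras
\begin{equation}
  \label{eq:tau0}
  \tau_0\colon\Fkt\longrightarrow\W/\lambda\W,
  \qquad \tau_0f=f+(\partial_if)\,y^i+O(y^2).
\end{equation}

The class $c^\g$ is defined through the following classification, due
to \cite{BBG} for groups and used for Lie algebras in \cite{JNSW,RW}.
Every invariant star product $\star$ is related by an invariant
equivalence $T=\id+O(\lambda)$ to some $\star_\Omega$ with invariant
$\Omega$. Two such Fedosov products, possibly for different invariant
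connections, are invariantly equivalent if and only if their series
$\Omega$ have the same class in $\HdR^2(M,\mathbb{C})^\g[[\lambda]]$.
One sets $c^\g(\star)=[\omega+\Omega]/\I\lambda$. As the construction
is natural, $c^\g(\Psi^*(\star))=\Psi^*c^\g(\star)$ for every
equivariant symplectomorphism $\Psi$.

For Hermitian products we need a known refinement, proved with the
square root argument of \cite{BW}.

\begin{lemma}
  \label{lem:real}
  If $\star$ is invariant and Hermitian, then $\Omega$ and $T$ can be
  chosen real.
\end{lemma}
\begin{proof}
  If $T$ is an invariant equivalence from $\star$ to $\star_\Omega$,
  then $\cc{T}\colon f\mapsto\cc{T\cc{f}}$ is one from $\star$ to
  $\star_{\cc{\Omega}}$. Hence $[\Omega]=[\cc{\Omega}]$, and we may
  take $\Omega$ real. Then $S=T^{-1}\cc{T}$ is an invariant
  self-equivalence of $\star$ with $\cc{S}=S^{-1}$. In each order of
  $\lambda$, the power $S^t=\exp(t\log S)$ is a polynomial in $t$. It
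  is multiplicative for integral $t$, hence for all $t$. So $TS^{1/2}$
  is an invariant equivalence, and its conjugate is
  $\cc{T}S^{-1/2}=TS^{1/2}$.
\end{proof}

\section{The twisted Weyl bundle}
\label{sec:Twisted}

Let $\Omega,\Omega'\in\lambda\Omega^2(M)[[\lambda]]$ be closed and
invariant, with Fedosov data $r,D,\tau$ and $r',D',\tau'$. Put
\[
  \A=\ker D,\qquad \B=\ker D',\qquad
  \beta=\frac{\Omega'-\Omega}{\I\lambda},\qquad
  b=\frac{\I}{\lambda}(r'-r).
\]
Then $\beta$ represents $c^\g(\star_{\Omega'})-c^\g(\star_\Omega)$.
Since $r'\equiv r$ modulo $\lambda$, the invariant one-form $b$ takes
values in $\W$. Subtracting the two equations \eqref{eq:r} gives
\begin{equation}
  \label{eq:b}
  D'=D+\ad(b)\quad\text{and}\quad Db+bb=\beta.
\end{equation}

\subsection{Formal connections and lifts of the action}
\label{subsec:admissible}

For a line bundle $L$ let $\W_L=\W\otimes_{\Fkt}\Sec(L)$. This is a
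$\W$-bimodule, spanned by products $ws=sw$ with $w\in\W$ and
$s\in\Sec(L)$. Given a formal connection $\nabla^L$ and a linear map
$J\colon\g\to\Fkt[[\lambda]]$, we define
\begin{align*}
  \DL_Y(ws)&=\bigl(D_Yw+b(Y)w\bigr)s+w\nabla^L_Ys,\\
  \rho_\xi(ws)&=(\Lie_\xi w)s+w\bigl(\nabla^L_{X_\xi}s+J(\xi)s\bigr).
\end{align*}
These are well defined because $D_Y$ and $\Lie_\xi$ act on scalars as
$Y$ and $X_\xi$. By \eqref{eq:b}, for $w',w\in\W$ and $x\in\W_L$ we
have
\begin{equation}
  \label{eq:Leibniz}
  \begin{split}
    \DL_Y(w'xw)&=(D'_Yw')xw+w'(\DL_Yx)w+w'x(D_Yw),\\
    \rho_\xi(w'xw)&=(\Lie_\xi w')xw+w'(\rho_\xi x)w+w'x(\Lie_\xi w).
  \end{split}
\end{equation}
We call $(L,\nabla^L,J)$ \emph{admissible} if for all $Y,Z,\xi,\eta$
\begin{equation}
  \label{eq:admissible}
  [\DL_Y,\DL_Z]=\DL_{[Y,Z]},\qquad
  [\rho_\xi,\DL_Y]=\DL_{[X_\xi,Y]},\qquad
  [\rho_\xi,\rho_\eta]=\rho_{[\xi,\eta]}.
\end{equation}
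The next lemma accounts for both conditions in Theorem~\ref{thm:main}.

\begin{lemma}
  \label{lem:admissible}
  An admissible triple exists if and only if $[\beta]$ lies in the
  image of the first map in \eqref{eq:maps} and has $2\pi\I$-integral
  image under the second. If moreover $\Omega$ and $\Omega'$ are real,
  one can take $L$ Hermitian, $\nabla^L$ metric and $J$ imaginary.
\end{lemma}
\begin{proof}
  Each commutator is the sum of the corresponding commutators on the
  factors $\W$ and $L$. On $\W$, the connection $w\mapsto Dw+bw$ is
  invariant and has curvature $\beta$ by \eqref{eq:b}. Hence
  \begin{align*}
    [\DL_Y,\DL_Z]-\DL_{[Y,Z]}&=(\beta+R^L)(Y,Z),\\
    [\rho_\xi,\DL_Y]-\DL_{[X_\xi,Y]}
    &=\bigl(\iota_\xi R^L-\dd J(\xi)\bigr)(Y),\\
    [\rho_\xi,\rho_\eta]-\rho_{[\xi,\eta]}
    &=\bigl(\iota_\xi R^L-\dd J(\xi)\bigr)(X_\eta)
    +\Lie_\xi J(\eta)-J([\xi,\eta]).
  \end{align*}
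  So the triple is admissible if and only if $R^L=-\beta$ and $J$
  extends $\beta$. By Section~\ref{subsec:Cohomology} this implies the
  two conditions on $[\beta]$.

  Conversely, these conditions provide a map $J$ extending $\beta$,
  and a Hermitian line bundle with a metric connection $\nabla^0$ such
  that $-\beta-R^0=\dd\theta$ for some
  $\theta\in\Omega^1(M)[[\lambda]]$. Take $\nabla^L=\nabla^0+\theta$.
  If $\Omega$ and $\Omega'$ are real, then $\beta$ is imaginary, as is
  $R^0$. We may then replace $\theta$ and $J$ by
  $\frac12(\theta-\cc{\theta})$ and $\frac12(J-\cc{J})$.
\end{proof}

\subsection{The bimodule of flat sections}
\label{subsec:flat}

Admissible triples give equivalence bimodules by the method of
\cite{Waldmann}.

\begin{proposition}
  \label{prop:sufficient}
  Let $(L,\nabla^L,J)$ be admissible.
  \begin{enumerate}
  \item The space $\E=\{x\in\W_L\mid\DL x=0\}$ with the action $\rho$
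    is a $\g$-equivariant equivalence bimodule for $\B$ and $\A$.
  \item If $\Omega,\Omega'$ are real, $L$ is Hermitian, $\nabla^L$ is
    metric and $J$ is imaginary, then the equivalence is strong.
  \end{enumerate}
\end{proposition}
\begin{proof}
  By \eqref{eq:Leibniz} and \eqref{eq:admissible}, $\E$ is a
  $(\B,\A)$-bimodule on which $\rho$ is a compatible action.

  Every $s\in\Sec(L)$ equals $\sigma x$ for some $x\in\E$, by
  Fedosov's iteration. Indeed, extend $\DL$ to forms and write
  $\DL=-\delta+Q$, where $Q$ does not lower the degree. The equation
  $x=s+\delta^{-1}Qx$ has a unique solution, and $\sigma x=s$. The
  one-form $z=\DL x$ satisfies $\delta^{-1}z=0$ by the homotopy
  formula, and $\delta z=Qz$ because $\DL^2=0$. Thus
  $z=\delta^{-1}Qz$, which forces $z=0$.

  Now interchange $\Omega$ and $\Omega'$, and take the dual bundle
  $L^*$ with the dual connection and the map $-J$. This triple is
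  admissible for $-\beta$. Its flat sections form an
  $(\A,\B)$-bimodule $\E^-$, and its connection is
  $\DL^-(wt)=(Dw-wb)t+w\nabla^{L^*}t$. The product of $\W$ and the
  pairing of $L$ with $L^*$ define associative products $xy,yx\in\W$
  for $x\in\W_L$ and $y\in\W_{L^*}$. They satisfy
  \[
    D(yx)=(\DL^-y)x+y(\DL x),\qquad D'(xy)=(\DL x)y+x(\DL^-y).
  \]
  So $\E^-\E\subseteq\A$ and $\E\E^-\subseteq\B$, and we have a Morita
  context. Choose finitely many $s_k\in\Sec(L)$ and $t_k\in\Sec(L^*)$
  with $\sum_kt_k(s_k)=1$, and lift them to $x_k\in\E$ and
  $y_k\in\E^-$. The elements $\sum_ky_kx_k\in\A$ and
  $\sum_kx_ky_k\in\B$ are sent to $1+O(\lambda)$ by $\sigma$, so they
  are invertible. Hence both pairings are surjective, which proves the
  first part.

  For the second part identify $\cc{L}$ with $L^*$. Since $\cc{b}=-b$
  and $\cc{J}=-J$, conjugation intertwines $\DL$ and $\rho$ with their
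  counterparts on $\W_{L^*}$. In particular $\cc{\E}=\E^-$. Put
  \[
    \langle x,x'\rangle_\A=\cc{x}\,x',\qquad
    {}_\B\langle x,x'\rangle=x\,\cc{x'}.
  \]
  These inner products are full by the first part. Their algebraic
  properties follow from associativity, and they are invariant because
  the terms with $J$ cancel. We may choose $t_k=\cc{s_k}$ and
  $y_k=\cc{x_k}$ above. Then $a=\sum_kx_k\cc{x_k}\in1+\lambda\B$ is
  Hermitian, and the elements $z_k=a^{-1/2}x_k$, defined by the
  binomial series, satisfy $\sum_kz_k\cc{z_k}=1$. Therefore
  \[
    x=\sum_kz_k\langle z_k,x\rangle_\A
    \quad\text{and}\quad
    \langle x,x'\rangle_\A
    =\sum_k\cc{\langle z_k,x\rangle_\A}\,\langle z_k,x'\rangle_\A .
  \]
  The first identity gives non-degeneracy. The second writes every
  matrix of inner products as a sum of Hermitian squares. The same
  argument for $\E^-$ treats ${}_\B\langle\cdot,\cdot\rangle$.
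\end{proof}

\section{Equivariant Morita equivalence of star products}
\label{sec:EME}

It remains to extract an admissible triple from an arbitrary
equivariant equivalence bimodule.

\subsection{A conjugacy lemma}
\label{subsec:conjugacy}

We first prove a statement of Skolem-Noether type for a Fedosov
algebra $\B=\ker D'\subseteq\W$.

\begin{lemma}
  \label{lem:conjugacy}
  \begin{enumerate}
  \item Every element of $\W$ which commutes with $\B$ is a scalar.
  \item Let $\psi\colon\B\to\W$ be a homomorphism with
    $\psi(a)\equiv a$ modulo $\lambda$. Then there is a unit $u\in\W$
    with $\psi(a)=uau^{-1}$ for all $a\in\B$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $f^j\in\Fkt$ be functions which form coordinates near a given
  point. By \eqref{eq:tau0} the matrix
  $(\partial\tau_0f^j/\partial y^i)$ is invertible there, as a matrix
  of power series with smooth coefficients. Consequently:
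  \begin{itemize}
  \item[$(*)$] For a power series $h$ in $y$, the derivatives
    $\partial h/\partial y^i$ are linear combinations of the brackets
    $\{h,\tau_0f^j\}$, with smooth coefficients not depending on $h$.
  \end{itemize}
  If $w$ commutes with $\B$, so does $w-\sigma w$. Were it non-zero,
  its leading coefficient in $\lambda$ would be independent of $y$ by
  $(*)$. This is impossible, since it vanishes at $y=0$. The first
  part follows.

  For the second part, suppose $\psi(a)\equiv a$ modulo $\lambda^k$
  for all $a$, where $k\ge1$. Reducing
  $a\mapsto\lambda^{-k}(\psi(a)-a)$ modulo $\lambda$ gives a linear
  map $\kappa\colon\Fkt\to\W/\lambda\W$. Since $\psi$ preserves
  products and commutators,
  \[
    \kappa(fg)=\kappa f\,\tau_0g+\tau_0f\,\kappa g,\qquad
    \kappa\{f,g\}=\{\kappa f,\tau_0g\}+\{\tau_0f,\kappa g\}.
  \]
  Evaluate at a point $p$ with maximal ideal
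  $\mathfrak{m}\subseteq\Fkt$. By \eqref{eq:tau0} and Taylor's
  theorem, $\tau_0$ induces isomorphisms
  $\Fkt/\mathfrak{m}^N\cong\mathbb{C}[[y]]/(y)^N$ for all $N$. By the
  first identity, $\kappa$ maps $\mathfrak{m}^{N+1}$ into $(y)^N$. So
  $\kappa$ induces a continuous derivation of $\mathbb{C}[[y]]$, that
  is, a formal vector field. This vector field is symplectic by the
  second identity. By the formal Poincar\'e lemma it equals
  $\{h_p,\cdot\}$ for a unique $h_p$ without constant term, and $h_p$
  is smooth in $p$ by $(*)$. We obtain a $\lambda$-independent
  $h\in I$ with $\kappa f=\{h,\tau_0f\}$.

  As $h\in I$, the exponential $u_k=\exp(-\I\lambda^{k-1}h)$ converges
  in $\W$, and $u_kwu_k^{-1}\equiv w+\lambda^k\{h,w\}$ modulo
  $\lambda^{k+1}$. Hence $u_k^{-1}\psi(a)u_k\equiv a$ modulo
  $\lambda^{k+1}$, and we can repeat the argument with this
  homomorphism. Since $u_k\equiv1$ modulo $\lambda^{k-1}$, the product
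  $u=u_1u_2\cdots$ converges in $1+I$ and has the required property.
\end{proof}

\subsection{Extension of scalars}
\label{subsec:extension}

The following proposition is the main step.

\begin{proposition}
  \label{prop:necessary}
  Let $\E$ be a $\g$-equivariant equivalence bimodule, with an
  invariant star product $\star'$ acting from the left and an
  invariant Fedosov product $\star_\Omega$ from the right. Then there
  is an equivariant symplectomorphism $\Psi$ with the following
  property. If $\star_{\Omega'}$ is an invariant Fedosov product
  invariantly equivalent to $\Psi^*(\star')$, then the pair
  $\Omega,\Omega'$ has an admissible triple.
\end{proposition}
\begin{proof}
  \emph{The line bundle.} The quotient $\E/\lambda\E$ is an invertible
  $\Fkt$-bimodule. As a right module it is therefore $\Sec(L)$ for a
  vector bundle $L$, and the left action identifies $\Fkt$ with
  $\Sec(\End L)$. Thus $L$ is a line bundle, and
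  $f\cdot s=s\,\Psi^*f$ for a diffeomorphism $\Psi$. Applying
  $\xi\acts$ to this identity gives
  $\Psi^*\Lie_\xi f=\Lie_\xi\Psi^*f$, so $\Psi$ is equivariant.

  \emph{The extended bimodule.} Let $\A=\ker D$ and
  $\widehat{\E}=\E\otimes_\A\W$. The right $\W$-modules $\widehat{\E}$
  and $\W_L$ are finitely generated and projective, and both reduce to
  $\Sec(L)$ modulo $I$. By Nakayama's lemma we may identify them.
  Since $L$ has rank one, the endomorphisms of the right module $\W_L$
  are the left multiplications by elements of $\W$. So the left action
  on $\widehat{\E}$ is given by a homomorphism
  $\psi\colon(\Fkt[[\lambda]],\star')\to\W$. As $\W$ is commutative
  modulo $\lambda$, we have
  \[
    (f\cdot e)\otimes w\equiv e\otimes\tau(\Psi^*f)\,w
    \equiv(e\otimes w)\,\tau(\Psi^*f)\pmod{\lambda}
  \]
  for $f\in\Fkt$. Hence $\psi(f)$ reduces to $\tau_0(\Psi^*f)$. Taking
  commutators gives
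  $\tau_0(\Psi^*\{f,g\})=\tau_0\{\Psi^*f,\Psi^*g\}$, so $\Psi$ is a
  symplectomorphism.

  Use $\Psi^*$, an invariant equivalence and $\tau'$ to identify the
  algebra of $\star'$ equivariantly with $\B=\ker D'$. Then
  $\psi(a)\equiv a$ modulo $\lambda$ for $a\in\B$, and
  Lemma~\ref{lem:conjugacy} gives $\psi(a)=uau^{-1}$. After composing
  our identification with left multiplication by $u^{-1}$, we have
  \[
    \widehat{\E}=\W_L\quad\text{as $(\B,\W)$-bimodules}.
  \]
  By the first part of Lemma~\ref{lem:conjugacy}, every endomorphism
  of this bimodule is a scalar.

  \emph{The triple.} On $\widehat{\E}$ define
  \[
    \widehat{D}_Y(e\otimes w)=e\otimes D_Yw,\qquad
    \widehat{\rho}_\xi(e\otimes w)
    =(\xi\acts e)\otimes w+e\otimes\Lie_\xi w.
  \]
  These are well defined because $D$ annihilates $\A$ and $\E$ is
  equivariant. They obey the rules \eqref{eq:Leibniz} for $w'\in\B$
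  and $w\in\W$. They also obey the relations \eqref{eq:admissible},
  because $D$ is flat and invariant and $\acts$ is a representation.

  Form $\DL$ with any connection $\nabla^0$ on $L$. By
  \eqref{eq:Leibniz}, $\widehat{D}_Y-\DL_Y$ is a bimodule
  endomorphism, hence a scalar $\theta(Y)$. It is $\Fkt$-linear in
  $Y$, so $\nabla^L=\nabla^0+\theta$ is a formal connection, and its
  operator $\DL$ equals $\widehat{D}$. Next form $\rho$ with
  $\nabla^L$ and the zero map. For the same reason,
  $\widehat{\rho}_\xi-\rho_\xi$ is a scalar $J(\xi)$, linear in $\xi$.
  The operators of the triple $(L,\nabla^L,J)$ are now $\widehat{D}$
  and $\widehat{\rho}$, so this triple is admissible.
\end{proof}

\subsection{Proof of the classification}
\label{subsec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Assume \textit{i.)}, forgetting the inner products in the strong
  case. We may replace $\star$ by an invariantly equivalent
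  $\star_\Omega$. Proposition~\ref{prop:necessary} provides $\Psi$,
  and an admissible triple for a pair $\Omega,\Omega'$ with
  $[\beta]=\Psi^*c^\g(\star')-c^\g(\star)$. Now
  Lemma~\ref{lem:admissible} gives \textit{ii.)}.

  Assume \textit{ii.)}. The algebras of $\star$ and $\star'$ are
  equivariantly isomorphic to those of invariant Fedosov products
  $\star_\Omega$ and $\star_{\Omega'}$ with
  $[\beta]=\Psi^*c^\g(\star')-c^\g(\star)$. In the Hermitian case,
  Lemma~\ref{lem:real} allows us to take $\Omega,\Omega'$ real and the
  isomorphisms to be $^*$-isomorphisms. Lemma~\ref{lem:admissible}
  gives an admissible triple, and Proposition~\ref{prop:sufficient}
  turns it into an equivariant (strong) equivalence bimodule.
\end{proof}

We close with an example which shows why the connections have to be
formal.

\begin{example}
  \label{ex:Heisenberg}
  Let the Heisenberg algebra, with $[e_1,e_2]=e_3$, act on
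  $(\mathbb{R}^2,\dd q\wedge\dd p)$ by $X_{e_1}=\partial_q$,
  $X_{e_2}=\partial_p$ and $X_{e_3}=0$. The flat connection is
  invariant. The map with $J(e_1)=-p$, $J(e_2)=q$ and $J(e_3)=1$
  extends $\omega$. All invariant one-forms are closed, so
  $[\omega]\ne0$ in the invariant cohomology. For $\Omega=0$ and
  $\Omega'=\lambda^2\omega$, the difference in Theorem~\ref{thm:main}
  is $-\I\lambda[\omega]$ for every $\Psi$. It lies in the image of
  the first map and vanishes under the second. So the two star
  products are equivariantly strongly Morita equivalent, although the
  difference of their invariant classes depends on $\lambda$. The
  bimodules built from ordinary invariant connections in
  \cite[Sect.~5.2]{JNSW} change $c^\g$ only in order $\lambda^0$, and
  hence do not reach such pairs.
\end{example}

\end{document}
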